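\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[A corrected vector field for quadratic NLS with potential]
{A short proof of global existence and scattering for quadratic NLS with potential in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L\'eger's theorem on global existence, decay and scattering for $i\partial_tu+\Delta u=Vu+u^2$ in $\R^3$, where the potential is small, complex-valued and time-dependent. The hypotheses are those of the original theorem. The proof rests on one identity for a corrected Galilean vector field $x+2it(\nabla-b)$, in which $b$ is the sum of a solution of a Riccati equation and of $\frac12\nabla\Delta^{-1}u$. Strichartz estimates for the free equation then close the argument.
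\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Presentation of the equation}
This note concerns the Cauchy problem
\begin{equation}\label{NLSV}
\begin{cases}
i\partial_tu+\Delta u=Vu+u^2,\qquad (t,x)\in[1,\infty)\times\R^3,\\
u(1)=u_1,
\end{cases}
\end{equation}
where $u$ and $V=V(t,x)$ take complex values. L\'eger \cite{L1} proved that if $V$ and $u_1$ are small, smooth and localized, then the solution is global, its profile stays bounded in a weighted space, and it scatters. Our purpose is to give a simpler proof of this result.

The power $2$ is the Strauss exponent in dimension three \cite{S}, so the form of the nonlinearity matters even when $V=0$. That case was settled by Hayashi and Naumkin \cite{HN} with vector fields, and again by Germain, Masmoudi and Shatah \cite{GMS} with space-time resonances. See also \cite{HMN} for decay rates and \cite{KMM} for more general nonlinearities.

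For a large time-independent potential, Germain, Hani and Walsh \cite{GHW} treated the nonlinearity $\bar u^2$. Pusateri and Soffer \cite{PS} treated $u^2$, under much stronger regularity and decay assumptions than those made here. Both works use the distorted Fourier transform.

The proof in \cite{L1} expands the weighted profile in an infinite series. The terms are estimated by combining space-time resonances with the structure formulas of Beceanu and Schlag \cite{BS} for wave operators. In \cite{L2}, which allows magnetic terms, L\'eger gave a second proof where Strichartz and smoothing estimates replace these formulas. That proof keeps the series and the resonance analysis, and it is restricted to time-independent potentials.

\subsection{Main difficulties}
Write
\[
\cL=i\partial_t+\Delta,\qquad J=x+2it\nabla=e^{it\Delta}xe^{-it\Delta},\qquad U=V+u,
\]
so that the equation reads $\cL u=Uu$. Weighted bounds for the profile $e^{-it\Delta}u$ are bounds for $Ju$. Since $J$ commutes with $\cL$,
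\begin{equation}\label{eqJ}
\cL(Ju)=U\,Ju+2it(\nabla U)u .
\end{equation}
The first term on the right is a perturbation in Strichartz spaces. The difficulty lies in the second. One weight gives $u$ a decay of order $1/t$ at best, and this only offsets the factor $t$. Neither $t(\nabla V)u$ nor $tu\nabla u$ can be put directly in a dual Strichartz space.

\subsection{Outline of the proof}
We remove both terms with one change of unknown,
\[
w=Ju-2it\,b\,u,\qquad b=A+\tfrac12a .
\]
In the equation for $w$, the coefficient $\nabla U$ of \eqref{eqJ} is replaced by
\[
\nabla U-\cL b-2(b\cdot\nabla)b .
\]

For the potential, we let $A(t)$ be the small gradient field which solves the Riccati equation $\operatorname{div}A+A\cdot A=V(t)$. Then $\nabla V-\Delta A-2(A\cdot\nabla)A=0$. What remains of $t(\nabla V)u$ is $t(\partial_tA)u$, and this is integrable in time because $\partial_tV$ is.

For the nonlinearity, we take $a=\nabla\Delta^{-1}u$. The term $it\nabla u=it\Delta a$ then combines with another term of the equation into $\frac12\sum_lJ_l\partial_la$, which is no larger than $Ju$.

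After this, each term is estimated by H\"older's and Bernstein's inequalities. There is no series expansion, no wave operator, no bilinear Fourier multiplier and no decomposition according to resonances.

Several of the ingredients are known. The Riccati substitution is the classical factorization of a Schr\"odinger operator through a zero-energy solution: if $\Delta\psi=V\psi$ and $A=\nabla\psi/\psi$, then $J-2itA=\psi J\psi^{-1}$. Other ways of adapting $J$ to a potential, through the spectral theory of $-\Delta+V$, appear in \cite{CGV,LZ,St}. A physical-space commutator method for variable coefficients, with applications to cubic equations, is developed in \cite{OPT}. The correction $t\,a\,u$ is a normal form in the sense of Shatah \cite{Sh}. Splitting $u^2$ into a part removed by a normal form and a part controlled by $J$ is the mechanism of the proofs for $V=0$; compare \cite{HN,GMS}. Absorbing a small $L^{3/2}$ potential by the endpoint Strichartz estimate is standard \cite{DPV}. What we have not found in the literature is the field $J-2itb$ and its use for \eqref{NLSV}.

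\subsection{Organization of the paper}
The results are stated in Section \ref{main}. Section \ref{prelim} contains the technical lemmas and reduces global existence to two a priori estimates. The corrected field is constructed in Section \ref{field}, and it gives the weighted estimate in Section \ref{weighted}. The Sobolev estimate and scattering are proved in Section \ref{end}.

\section{Main result}\label{main}

\subsection{Notations}
We use the norms of \cite{L1}. Let $\lambda=1.1$; the value plays no role in the proof. Fix a smooth radial function $\phi$ supported in $\cC=\{1/1.04\leqslant|\xi|\leqslant1.04\lambda\}$, such that the functions $\phi_k(\xi)=\phi(\lambda^{-k}\xi)$, $k\in\mathbb Z$, sum to $1$ on $\R^3\setminus\{0\}$. Let $\cC_k=\lambda^k\cC$, let $P_k$ be the multiplier with symbol $\phi_k$, and let $P_{\leqslant k}=\sum_{j\leqslant k}P_j$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. Set
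\begin{align*}
\|f\|_X&=\sup_{k\in\mathbb Z}\|\nabla_\xi(\phi_k\widehat f\,)\|_2,\\
\|V\|_{B'}&=\|\jx^3P_{\leqslant1}V\|_2+\Big(\sum_{k\geqslant0}\lambda^{20k}\|\jx^3P_kV\|_2^2\Big)^{1/2}.
\end{align*}

In the proof we also use the Besov norms
\[
\|g\|_{[p]}=\sup_{k\in\mathbb Z}\|P_kg\|_p,\qquad
\|W\|_{\dot B^s_{p,1}}=\sum_{j\in\mathbb Z}\lambda^{js}\|P_jW\|_p .
\]
Note that $\|g\|_{[p]}\lesssim\|g\|_p$. We put $\Lambda=\nabla\Delta^{-1}$, the multiplier with symbol $-i\xi/|\xi|^2$. By the Hardy--Littlewood--Sobolev inequality, $\Lambda$ maps $L^{6/5}$ to $L^2$ and $L^2$ to $L^6$. The dot product on $\mathbb C^3$ is bilinear, with no conjugation. We write $J(\tau)=x+2i\tau\nabla$ and $J=J(t)$, and $J_l$ is the $l$-th component of $J$.

\subsection{Main results}
The following is the main theorem of \cite{L1}.

\begin{theorem}\label{mainthm}
There is $\eps>0$ with the following property. Suppose that $\eps_0,\delta<\eps$ and
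\begin{align}
\|V\|_{L^\infty_tB'}+\|\partial_tV\|_{L^1_tB'}&\leqslant\delta,\label{hypV}\\
\|e^{-i\Delta}u_1\|_{H^{10}}+\|e^{-i\Delta}u_1\|_X&\leqslant\eps_0.\label{hypu}
\end{align}
Then \eqref{NLSV} has a unique solution $u\in C([1,\infty);H^{10})$, and
\begin{equation}\label{mainestimate}
\sup_{t\geqslant1}\Big(\|u(t)\|_{H^{10}}+\|e^{-it\Delta}u(t)\|_X+\sup_{k\in\mathbb Z}t\|P_ku(t)\|_6\Big)\lesssim\eps_0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{scatthm}
For this solution, $e^{-it\Delta}u(t)$ converges in $H^{10}$ as $t\to\infty$.
\end{theorem}

\begin{remark}
The scattering theorem of \cite{L1} asserts that $e^{-it\Delta}W_V(t)u(t)$ converges in $H^{10}$ for some bounded linear operator $W_V(t)$. Theorem \ref{scatthm} shows that one can take $W_V(t)$ to be the identity.
\end{remark}

\section{Preliminaries}\label{prelim}

\subsection{Technical results}
We use freely the inequalities of Sobolev, Bernstein and Gagliardo--Nirenberg, and the $L^p$ boundedness of the Riesz transforms. The only other result we quote is the Strichartz estimate.

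\begin{lemma}[Keel--Tao \cite{KT}]\label{strichartz}
Let $I=[t_0,t_1]$ and $\|v\|_S=\|v\|_{L^\infty(I;L^2)}+\|v\|_{L^2(I;L^6)}$. If $v\in C(I;L^2)$ solves $\cL v=G+G'+G''$, then
\[
\|v\|_S\lesssim\|v(t_0)\|_2+\|G\|_{L^1(I;L^2)}+\|G'\|_{L^{4/3}(I;L^{3/2})}+\|G''\|_{L^2(I;L^{6/5})},
\]
with a constant independent of $I$.
\end{lemma}

Next we record what is needed from the norm $B'$. For $|\beta|\leqslant3$, multiplication by $x^\beta$ does not enlarge the Fourier support of $P_kV$ or $P_{\leqslant1}V$. Almost orthogonality therefore gives $\|x^\beta V\|_{H^{10}}\lesssim\|V\|_{B'}$. By the Leibniz rule, $\|\jx^3\partial^\alpha V\|_2\lesssim\|V\|_{B'}$ for $|\alpha|\leqslant10$. By H\"older's inequality,
\begin{equation}\label{Vnorms}
\|V\|_{H^{10}}+\|V\|_{W^{10,3/2}}+\|V\|_Y\lesssim\|V\|_{B'},
\quad\text{where }\|h\|_Y:=\|h\|_{W^{1,6/5}}+\|xh\|_2 .
\end{equation}

The next lemma expresses the $X$ norm through $J$. It contains the Hardy and Sobolev inequalities that go with this norm.

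\begin{lemma}\label{hardy}
For $g\in L^2$ and $\tau>0$ we have $\|e^{-i\tau\Delta}g\|_X\simeq\|J(\tau)g\|_{[2]}$, and
\[
\sup_k\lambda^{-k}\|P_kg\|_2+\|\Lambda g\|_{[2]}+\|J(\tau)\nabla\Lambda g\|_{[2]}+\tau\|g\|_{[6]}\lesssim\|J(\tau)g\|_{[2]} .
\]
\end{lemma}

\begin{proof}
Let $f=e^{-i\tau\Delta}g$ and $K=\sup_k\|\nabla\widehat f\|_{L^2(\cC_k)}$. Each annulus $\cC_k$ meets a bounded number of the others, and $\sum_j\phi_j=1$. Since $J(\tau)g=e^{i\tau\Delta}(xf)$, it follows that $K\simeq\|J(\tau)g\|_{[2]}$ and $K\lesssim\|f\|_X$. We may thus assume that $K<\infty$.

As $s\to\infty$, $\widehat f(s\,\cdot)$ tends to $0$ in $L^2$. Hence $\widehat f(\xi)=-\int_1^\infty\xi\cdot(\nabla\widehat f)(s\xi)\,ds$ on $\cC_k$, and
\[
\|\widehat f\|_{L^2(\cC_k)}\lesssim\lambda^k\int_1^\infty s^{-3/2}\|\nabla\widehat f\|_{L^2(s\cC_k)}\,ds\lesssim\lambda^kK .
\]
This bounds the first two terms. The symbols of $P_k$ and $\nabla\Lambda$ are bounded, with gradient $O(\lambda^{-k})$ on $\cC_k$. The Leibniz rule therefore gives $\|f\|_X\lesssim K$ and the bound on the third term. Finally, by Sobolev's inequality,
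\[
2\tau\|P_kg\|_6\lesssim2\tau\big\|\nabla\big(e^{-i|x|^2/4\tau}P_kg\big)\big\|_2=\|J(\tau)P_kg\|_2=\|xP_kf\|_2\lesssim\|f\|_X .\qedhere
\]
\end{proof}

Because $X$ is defined by a supremum over frequencies, H\"older's inequality has to be replaced by a standard Besov product estimate. Set
\[
\|W\|_D=\|W\|_{\dot B^{1/10}_{5,1}}+\|W\|_{\dot B^{3/5}_{5,1}} .
\]
For $W\in L^2$, Bernstein's inequality gives
\begin{equation}\label{Dnorm}
\|W\|_6+\|W\|_\infty\lesssim\|W\|_D\lesssim\|W\|_{H^2},\qquad
\|W\|_{\dot B^{1/2}_{2,1}}\lesssim\|W\|_{H^1}.
\end{equation}

\begin{lemma}[Product estimates]\label{product}
Let $W\in L^2+L^6$ and $g\in\jx L^2+L^6$. Then
\begin{align}
\|Wg\|_{[3/2]}+\|Wg\|_{[2]}&\lesssim\|W\|_D\|g\|_{[2]},\label{P1}\\
\|Wg\|_{[2]}&\lesssim\|W\|_{\dot B^{1/2}_{2,1}}\|g\|_{[6]} .\label{P2}
\end{align}
If $W$ and $g$ also depend on $t$ in some interval, then
\begin{equation}\label{P3}
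\sup_k\|P_k(Wg)\|_{L^2_tL^{6/5}}\lesssim\|W\|_{L^\infty_tW^{1,6/5}}\sup_k\|P_kg\|_{L^2_tL^6}.
\end{equation}
\end{lemma}

\begin{proof}
The series $\sum_jP_jW$ converges to $W$ in $L^2+L^6$. Also $|P_{\leqslant l}g(x)|\leqslant C_g\lambda^{l/2}\jx$ for $l\leqslant0$, so $P_{\leqslant l}g\to0$ as $l\to-\infty$. We can therefore expand both factors. By considering Fourier supports, there is a fixed integer $n$ such that
\[
P_k(Wg)=\sum_{j<k-n}\ \sum_{|l-k|\leqslant n}P_k(P_jW\,P_lg)+\sum_{j\geqslant k-n}\ \sum_{l\leqslant j+2n}P_k(P_jW\,P_lg).
\]
Let $1\leqslant r\leqslant p,q$ and suppose that $s:=3(\frac1p+\frac1q-\frac1r)>0$. We apply H\"older's inequality, and then Bernstein's inequality to $P_jW$ in the first sum and to $P_lg$ in the second. This gives
\[
\|P_k(Wg)\|_r\lesssim\sum_j\lambda^{js}\|P_jW\|_p\Big(\sum_{|l-k|\leqslant n}\|P_lg\|_q+\sum_{l\leqslant j+2n}\lambda^{(l-j)s}\|P_lg\|_q\Big).
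\]
The choices $(p,q,r)=(5,2,\frac32)$, $(5,2,2)$ and $(2,6,2)$ have $s=\frac1{10}$, $\frac35$ and $\frac12$. They give \eqref{P1} and \eqref{P2}. For \eqref{P3} choose $(p,q,r)=(\frac65,6,\frac65)$, so that $s=\frac12$. Take the $L^2_t$ norm of each term, and use $\|P_jW\|_{6/5}\lesssim\min(1,\lambda^{-j})\|W\|_{W^{1,6/5}}$.
\end{proof}

The last lemma of this subsection collects the bounds that follow from control of the profile at a single time.

\begin{lemma}[Decay]\label{decay}
Let $t\geqslant1$, $u=e^{it\Delta}f$ and $a=\Lambda u$, and suppose that $\|f\|_{H^{10}}+\|f\|_X\leqslant\eps_1$. Then
\begin{gather}
\|Ju\|_{[2]}+t\|u\|_{[6]}+\|a\|_{[2]}+\|a\|_{\dot B^{1/2}_{2,1}}+\|J\nabla a\|_{[2]}\lesssim\eps_1,\label{D1}\\
\|u\|_D+\|\nabla a\|_D\lesssim\eps_1t^{-9/10},\qquad\|a\|_\infty\lesssim\eps_1t^{-3/4},\label{D2}\\
\|\Lambda(u^2)\|_{[2]}\lesssim\eps_1^2t^{-9/10}.\label{D3}
\end{gather}
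\end{lemma}

\begin{proof}
Lemma \ref{hardy} and the $H^{10}$ bound give
\[
\|P_ju\|_2\lesssim\eps_1\min(\lambda^j,\lambda^{-10j}),\qquad\|P_ju\|_6\lesssim\eps_1/t,
\]
and with them \eqref{D1}. Interpolation yields
\[
\|P_j\nabla a\|_5\lesssim\|P_ju\|_5\leqslant\|P_ju\|_2^{1/10}\|P_ju\|_6^{9/10}\lesssim\eps_1t^{-9/10}\min(\lambda^{j/10},\lambda^{-j}),
\]
while Bernstein's inequality yields $\|P_ja\|_\infty\lesssim\eps_1\min(\lambda^{3j/2},\lambda^{-j/2}t^{-1})$. Summing in $j$ proves \eqref{D2}.

For \eqref{D3}, observe that
\[
J(t/2)(u^2)=xu^2+2it\,u\nabla u=u\,Ju .
\]
Lemma \ref{hardy} with $\tau=t/2$ and \eqref{P1} give $\|\Lambda(u^2)\|_{[2]}\lesssim\|u\,Ju\|_{[2]}\lesssim\|u\|_D\|Ju\|_{[2]}$.
\end{proof}

\subsection{The bootstrap argument}
From now on we assume \eqref{hypV} and \eqref{hypu} with $\delta\leqslant1$, and $f=e^{-it\Delta}u$ denotes the profile. After modification on a null set of times, $V$ is absolutely continuous with values in $B'$.

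\begin{lemma}[Local well-posedness]\label{LWP}
There is a solution of \eqref{NLSV} with $f\in C([1,T^*);H^{10}\cap X)$, where either $T^*=\infty$ or $\|f(t)\|_{H^{10}}+\|f(t)\|_X$ is unbounded on $[1,T^*)$. It is unique among solutions continuous in $H^{10}$. On every interval $[1,T]$ with $T<T^*$,
\begin{equation}\label{finite}
\sum_{|\alpha|\leqslant10}\|\partial^\alpha u\|_S+\sup_k\|P_kJu\|_S<\infty .
\end{equation}
\end{lemma}

\begin{proof}
We have $J(Vv)=xVv+2it\nabla(Vv)$ and $J(vv')=v\,Jv'+2it\,v'\nabla v$. By \eqref{Vnorms}, \eqref{Dnorm} and \eqref{P1},
\begin{equation}\label{crude}
\|J(Vv)\|_{[2]}\lesssim t\|v\|_{H^2},\qquad
\|J(vv')\|_{[2]}\lesssim\|v\|_{H^2}\big(\|Jv'\|_{[2]}+t\|v'\|_{H^2}\big).
\end{equation}
Moreover $H^{10}$ is an algebra. By Lemma \ref{hardy}, the right side of
\[
i\partial_tf=e^{-it\Delta}\big(Ve^{it\Delta}f+(e^{it\Delta}f)^2\big)
\]
is thus the sum of a linear and a quadratic map on the Banach space $H^{10}\cap X$, both of norm $O(t)$. Its time integral is defined in $H^{10}$, and Minkowski's inequality at each frequency bounds the $X$ norm of that integral. Picard iteration gives the solution and the continuation criterion. Uniqueness follows from Gronwall's lemma in $H^{10}$.

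Finally, on $[1,T]$ the function $\cL u=Uu$ is bounded in $H^{10}$, and $\|\cL Ju\|_{[2]}=\|J(Uu)\|_{[2]}$ is bounded by \eqref{crude}. Lemma \ref{strichartz} gives \eqref{finite}.
\end{proof}

Theorem \ref{mainthm} reduces to the following a priori estimates.

\begin{proposition}\label{boot}
Let $\delta$ be small enough, $\eps_1\leqslant1$ and $T<T^*$. Suppose that
\begin{equation}\label{assumption}
\sup_{t\in[1,T]}\big(\|f(t)\|_{H^{10}}+\|f(t)\|_X\big)\leqslant\eps_1 .
\end{equation}
Then on $[1,T]$, with constants independent of $T$, $\delta$, $\eps_0$ and $\eps_1$,
\begin{align}
\sup_t\|f(t)\|_X&\lesssim\eps_0+(\delta+\eps_1)\eps_1,\label{conclX}\\
\sum_{|\alpha|\leqslant10}\|\partial^\alpha u\|_S&\lesssim\eps_0+\eps_1^2.\label{conclH}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By the proposition, there is $C_0\geqslant1$ such that \eqref{assumption} implies the same bound with $C_0(\eps_0+(\delta+\eps_1)\eps_1)$ in place of $\eps_1$. Take $\eps_1=4C_0\eps_0$, and choose $\eps$ so small that the proposition applies and $C_0(\delta+\eps_1)\leqslant\frac14$. Then \eqref{assumption} improves to the bound $\eps_1/2$. By continuity it holds for all $T<T^*$, and so $T^*=\infty$. The $L^6$ bound in \eqref{mainestimate} is contained in \eqref{D1}.
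\end{proof}

We prove \eqref{conclX} in Sections \ref{field} and \ref{weighted}, and \eqref{conclH} in Section \ref{end}.

\section{The corrected vector field}\label{field}

\subsection{The Riccati equation}

\begin{lemma}\label{riccati}
If $\delta$ is small enough, there is a $\mathbb C^3$-valued function $A(t,x)$, absolutely continuous in $t$ with values in $H^1$, such that
\begin{equation}\label{eqA}
\Delta A+2(A\cdot\nabla)A=\nabla V
\end{equation}
and
\begin{equation}\label{boundA}
\|A\|_{L^\infty_tH^1}+\|\nabla A\|_{L^\infty_tW^{1,6/5}}+\|(x\cdot\nabla)A\|_{L^\infty_tL^2}+\|\partial_tA\|_{L^1_tH^1}\lesssim\delta .
\end{equation}
\end{lemma}

\begin{proof}
We first show that for $h\in Y$,
\begin{equation}\label{LambdaY}
\|\Lambda h\|_{H^1}+\|\nabla\Lambda h\|_{W^{1,6/5}}+\big\||x|\nabla\Lambda h\big\|_2+\big\||x|\Lambda h\big\|_6\lesssim\|h\|_Y .
\end{equation}
The first two terms are bounded because $\Lambda$ maps $L^{6/5}$ to $L^2$, the operator $\nabla\Lambda$ is bounded on $W^{1,6/5}$, and $W^{1,6/5}\subset L^2$. The symbol of $\nabla\Lambda$ is bounded and has gradient $O(1/|\xi|)$. By Plancherel's theorem the third term is thus $\lesssim\|xh\|_2+\|\Lambda h\|_2$. For the fourth, apply Sobolev's inequality to $\chi(x/\rho)\,x_l\Lambda h$, where $\chi$ is a smooth cutoff, and let $\rho\to\infty$.

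Let $Q(h,h')=\Lambda h\cdot\Lambda h'$. By H\"older's inequality,
\begin{align*}
\|Q(h,h')\|_{W^{1,6/5}}&\lesssim\|\Lambda h\|_{H^1}\|\Lambda h'\|_3+\|\Lambda h\|_3\|\Lambda h'\|_{H^1},\\
\|xQ(h,h')\|_2&\leqslant\big\||x|\Lambda h\big\|_6\|\Lambda h'\|_3 .
\end{align*}
Since $H^1\subset L^3$, the bilinear map $Q$ is bounded from $Y\times Y$ to $Y$. By \eqref{Vnorms}, for each $t$ the map $h\mapsto V(t)-Q(h,h)$ is therefore a $\frac12$-contraction of a fixed ball of $Y$ of radius $O(\delta)$. Its fixed point $h(t)$ satisfies, for $t'<t$,
\[
\|h(t)-h(t')\|_Y\leqslant2\|V(t)-V(t')\|_Y\lesssim\int_{t'}^t\|\partial_sV\|_{B'}\,ds .
\]
Set $A=\Lambda h$. Then $A$ is absolutely continuous with values in $H^1$, and \eqref{boundA} follows from \eqref{LambdaY}. Since $A$ is a gradient, $\nabla(A\cdot A)=2(A\cdot\nabla)A$. Hence $\Delta A=\nabla h=\nabla V-2(A\cdot\nabla)A$.
\end{proof}

\subsection{The main identity}
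Define
\begin{equation}\label{defw}
a=\Lambda u,\qquad b=A+\tfrac12a,\qquad w=Ju-2it\,b\,u .
\end{equation}

\begin{lemma}\label{identity}
We have $\cL w=G_1+G_2+G_3+G_4$, where
\begin{align*}
G_1&=Vw-2(w\cdot\nabla)A, & G_2&=2t\,u\,\partial_tA,\\
G_3&=-2it\,u\,(a\cdot\nabla)A, & G_4&=uw-(w\cdot\nabla)a+uR,
\end{align*}
and
\[
R=2b+2(x\cdot\nabla)A+\sum_lJ_l\partial_la-it\Lambda(Vu+u^2)-2it(b\cdot\nabla)a .
\]
\end{lemma}

\begin{proof}
We have $u\in C_tH^{10}\cap C^1_tH^8$, $a\in C^1_tL^6$ and $\nabla a\in C_tH^{10}$. Together with Lemma \ref{riccati}, this justifies the Leibniz rule below in the sense of distributions. Since $\cL u=Uu$,
\[
\cL(t\,b\,u)=ibu+t(\cL b)u+t\,b\,Uu+2t(\nabla u\cdot\nabla)b .
\]
Subtracting $2i$ times this from \eqref{eqJ}, we get
\[
\cL w=Uw+2bu+2it(\nabla U-\cL b)u-4it(\nabla u\cdot\nabla)b .
\]
In the last term we substitute $2it\nabla u=w-xu+2it\,b\,u$. The result is
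\begin{equation}\label{general}
\cL w=Uw-2(w\cdot\nabla)b+2u\Big(b+(x\cdot\nabla)b+it\big[\nabla U-\cL b-2(b\cdot\nabla)b\big]\Big).
\end{equation}
Now we use the choice of $b$. We have
\begin{gather*}
\nabla U=\nabla V+\Delta a,\qquad
\cL b=i\partial_tA+\Delta A+\tfrac12\Lambda(Vu+u^2),\\
2(b\cdot\nabla)b=2(A\cdot\nabla)A+(a\cdot\nabla)A+(b\cdot\nabla)a .
\end{gather*}
By \eqref{eqA}, the square bracket in \eqref{general} equals
\[
\Delta a-i\partial_tA-\tfrac12\Lambda(Vu+u^2)-(a\cdot\nabla)A-(b\cdot\nabla)a .
\]
It remains to combine the first of these terms with $(x\cdot\nabla)b$:
\[
(x\cdot\nabla)b+it\Delta a=(x\cdot\nabla)A+\tfrac12\sum_lJ_l\partial_la .\qedhere
\]
\end{proof}

\section{Bounding the $X$ norm}\label{weighted}
We work on $[1,T]$ under the assumption \eqref{assumption}, so Lemma \ref{decay} applies at each time. Set
\[
\|w\|_Z=\sup_k\|P_kw\|_S .
\]
This is finite by \eqref{finite}, since $bu$ is bounded in $L^2\cap L^6$. Each $P_kw$ is continuous in time with values in $L^2$. By \eqref{P2}, \eqref{Dnorm}, \eqref{D1} and \eqref{boundA},
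\begin{equation}\label{compare}
\|w-Ju\|_{[2]}\lesssim\|b\|_{\dot B^{1/2}_{2,1}}\,t\|u\|_{[6]}\lesssim(\delta+\eps_1)\eps_1 .
\end{equation}
In particular $\|w\|_{[2]}\lesssim\eps_1$. We now place each $G_i$ in a dual Strichartz space.

\subsection{Potential terms}
By \eqref{P3}, \eqref{Vnorms} and \eqref{boundA},
\begin{equation}\label{G1}
\sup_k\|P_kG_1\|_{L^2_tL^{6/5}}\lesssim\big(\|V\|_{L^\infty_tW^{1,6/5}}+\|\nabla A\|_{L^\infty_tW^{1,6/5}}\big)\|w\|_Z\lesssim\delta\|w\|_Z .
\end{equation}
By \eqref{P2}, $\|G_2\|_{[2]}\lesssim\|\partial_tA\|_{H^1}\,t\|u\|_{[6]}\lesssim\eps_1\|\partial_tA\|_{H^1}$. Hence
\begin{equation}\label{G2}
\sup_k\|P_kG_2\|_{L^1_tL^2}\lesssim\delta\eps_1 .
\end{equation}
By \eqref{Dnorm} and \eqref{D2},
\[
\|G_3\|_{6/5}\lesssim t\|u\|_\infty\|a\|_\infty\|\nabla A\|_{6/5}\lesssim\delta\eps_1^2\,t^{-13/20}.
\]
Since $\frac{13}{20}>\frac12$, we obtain
\begin{equation}\label{G3}
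\sup_k\|P_kG_3\|_{L^2_tL^{6/5}}\lesssim\delta\eps_1^2 .
\end{equation}

\subsection{The bilinear part}
The first three terms of $R$ are $O(\delta+\eps_1)$ in the norm $\|\cdot\|_{[2]}$, by \eqref{boundA} and \eqref{D1}. For the others we have
\begin{align*}
\|\Lambda(Vu)\|_2&\lesssim\|V\|_{6/5}\|u\|_\infty\lesssim\delta\eps_1t^{-9/10},\\
\|\Lambda(u^2)\|_{[2]}&\lesssim\eps_1^2t^{-9/10},\\
\|(b\cdot\nabla)a\|_{[2]}&\lesssim\|\nabla a\|_D\|b\|_{[2]}\lesssim(\delta+\eps_1)\eps_1t^{-9/10},
\end{align*}
by \eqref{D2}, \eqref{D3} and \eqref{P1}. Therefore $\|R\|_{[2]}\lesssim(\delta+\eps_1)t^{1/10}$. Both $w$ and $R$ belong to $\jx L^2+L^6$, so \eqref{P1} gives
\[
\|G_4\|_{[3/2]}\lesssim\big(\|u\|_D+\|\nabla a\|_D\big)\big(\|w\|_{[2]}+\|R\|_{[2]}\big)\lesssim(\delta+\eps_1)\eps_1\,t^{-4/5}.
\]
Since $\frac45>\frac34$, we obtain
\begin{equation}\label{G4}
\sup_k\|P_kG_4\|_{L^{4/3}_tL^{3/2}}\lesssim(\delta+\eps_1)\eps_1 .
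\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of \eqref{conclX}]
By Lemma \ref{hardy}, \eqref{hypu} and \eqref{compare}, $\|w(1)\|_{[2]}\lesssim\eps_0+(\delta+\eps_1)\eps_1$. Apply Lemma \ref{strichartz} to $P_kw$ and take the supremum in $k$. By \eqref{G1}--\eqref{G4},
\[
\|w\|_Z\lesssim\eps_0+(\delta+\eps_1)\eps_1+\delta\|w\|_Z .
\]
As $\|w\|_Z$ is finite, the last term is absorbed when $\delta$ is small. Using Lemma \ref{hardy} and \eqref{compare} once more, we conclude that
\[
\|f(t)\|_X\lesssim\|Ju(t)\|_{[2]}\lesssim\|w\|_Z+(\delta+\eps_1)\eps_1\lesssim\eps_0+(\delta+\eps_1)\eps_1 .\qedhere
\]
\end{proof}

\section{End of proofs of Theorems \ref{mainthm} and \ref{scatthm}}\label{end}

\subsection{Bounding the $H^{10}$ norm}

\begin{proof}[Proof of \eqref{conclH}]
Let $|\alpha|\leqslant10$. The Leibniz rule and \eqref{Vnorms} give
\begin{equation}\label{HV}
\|\partial^\alpha(Vu)\|_{6/5}\lesssim\|V\|_{W^{10,3/2}}\|u\|_{W^{10,6}}\lesssim\delta\|u\|_{W^{10,6}} .
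\end{equation}
For $0\leqslant m\leqslant n$ and $n\geqslant1$, the Gagliardo--Nirenberg inequality states that
\[
\|\nabla^mu\|_{p_m}\lesssim\|u\|_6^{1-m/n}\|\nabla^nu\|_2^{m/n},\qquad\frac1{p_m}=\frac{n-m}{6n}+\frac m{2n}.
\]
We use it with $n=|\alpha|$, noting that $1/p_m+1/p_{n-m}=2/3$; the case $\alpha=0$ is H\"older's inequality. Together with \eqref{Dnorm} and \eqref{D2}, it yields
\begin{equation}\label{Hu}
\|\partial^\alpha(u^2)\|_{3/2}\lesssim\|u\|_6\|u\|_{H^{10}}\lesssim\eps_1^2t^{-9/10}.
\end{equation}
The right side belongs to $L^{4/3}([1,\infty))$. By Lemma \ref{strichartz},
\[
\sum_{|\alpha|\leqslant10}\|\partial^\alpha u\|_S\lesssim\eps_0+\eps_1^2+\delta\sum_{|\alpha|\leqslant10}\|\partial^\alpha u\|_S .
\]
The sum is finite by \eqref{finite}, so the last term is absorbed when $\delta$ is small.
\end{proof}

This completes the proof of Proposition \ref{boot}, and hence of Theorem \ref{mainthm}.

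\subsection{Scattering}

\begin{proof}[Proof of Theorem \ref{scatthm}]
The bound \eqref{conclH} holds for every $T$, so $u\in L^2([1,\infty);W^{10,6})$. Let $t>\tau\geqslant1$. Apply Lemma \ref{strichartz} on $[\tau,t]$ to the derivatives of $u(s)-e^{i(s-\tau)\Delta}u(\tau)$. By \eqref{HV} and \eqref{Hu},
\[
\|f(t)-f(\tau)\|_{H^{10}}\lesssim\delta\|u\|_{L^2([\tau,\infty);W^{10,6})}+\eps_1^2\,\tau^{-3/20}.
\]
The right side tends to $0$ as $\tau\to\infty$. Hence $f(t)$ converges in $H^{10}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} M. Beceanu and W. Schlag, \emph{Structure formulas for wave operators}, arXiv:1612.07304.

\bibitem{CGV} S. Cuccagna, V. Georgiev and N. Visciglia, \emph{Decay and scattering of small solutions of pure power NLS in $\R$ with $p>3$ and with a potential}, Comm. Pure Appl. Math. 67 (2014), 957--981.

\bibitem{DPV} P. D'Ancona, V. Pierfelice and N. Visciglia, \emph{Some remarks on the Schr\"odinger equation with a potential in $L^r_tL^s_x$}, Math. Ann. 333 (2005), 271--290.

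\bibitem{GHW} P. Germain, Z. Hani and S. Walsh, \emph{Nonlinear resonances with a potential: multilinear estimates and an application to NLS}, Int. Math. Res. Not. (2015); arXiv:1303.4354.

\bibitem{GMS} P. Germain, N. Masmoudi and J. Shatah, \emph{Global solutions for 3D quadratic Schr\"odinger equations}, Int. Math. Res. Not. (2009), no. 3, 414--432.

\bibitem{HMN} N. Hayashi, T. Mizumachi and P. I. Naumkin, \emph{Time decay of small solutions to quadratic nonlinear Schr\"odinger equations in 3D}, Differential Integral Equations 16 (2003), 159--179.

\bibitem{HN} N. Hayashi and P. I. Naumkin, \emph{On the quadratic nonlinear Schr\"odinger equation in three space dimensions}, Int. Math. Res. Not. (2000), no. 3, 115--132.

\bibitem{KMM} M. Kawamoto, S. Masaki and H. Miyazaki, \emph{Global well-posedness and scattering in weighted space for nonlinear Schr\"odinger equations below the Strauss exponent without gauge-invariance}, Math. Ann. 392 (2025), 1051--1097; correction, arXiv:2606.16263.

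\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{L1} T. L\'eger, \emph{Global existence and scattering for quadratic NLS with potential in three dimensions}, Anal. PDE 14 (2021), no. 7; arXiv:1804.09865.

\bibitem{L2} T. L\'eger, \emph{3D quadratic NLS equation with electromagnetic perturbations}, arXiv:1903.09838.

\bibitem{LZ} Z. Li and L. Zhao, \emph{Decay and scattering of solutions to nonlinear Schr\"odinger equations with regular potentials for nonlinearities of sharp growth}, arXiv:1502.02212.

\bibitem{OPT} S.-J. Oh, F. Pasqualotto and N. Tang, \emph{The good commutator approach to global asymptotics for the Schr\"odinger equation with variable coefficients}, arXiv:2608.00268.

\bibitem{PS} F. Pusateri and A. Soffer, \emph{Bilinear estimates in the presence of a large potential and a critical NLS in 3d}, arXiv:2003.00312.

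\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{St} G. Stewart, \emph{Asymptotics for the cubic 1D NLS with a slowly decaying potential}, arXiv:2408.03391.

\bibitem{S} W. Strauss, \emph{Nonlinear scattering theory at low energy}, J. Funct. Anal. 41 (1981), 110--133.

\end{thebibliography}

\end{document}
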